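\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bounding the elastic disorder of glasses along the energy landscape using the boson peak of hyperaged amber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boson peak of amber weakens over 110 million years of aging. A fit to fluctuating elasticity theory in the Born approximation has attributed this to a less disordered and longer-range correlated elastic matrix. We replace the fit by an exact relation. For any distribution and any spatial arrangement of the elastic constants, a running average of the reduced specific heat $C/T^3$ cannot exceed the volume average of the local Debye coefficient. In the scalar theory used for amber the bound is optimal, and it is saturated when the correlation length is large compared with the microscopic cutoff. For vector elasticity with a uniform Poisson ratio it holds within 6\%. The Born equations violate it at large correlation length, however weak the disorder. Applied to published calorimetry, the relation gives lower bounds on the disorder with no adjustable parameter. They decrease with the fictive temperature: the mean local Debye coefficient exceeds the macroscopic one by at least 73\% in rejuvenated amber and by at least 53\% in hyperaged amber.
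\end{abstract}

\maketitle

A glass keeps a record of how it was made. Slow cooling and long aging carry it to deeper minima of its potential energy landscape \cite{Stillinger}, and calorimetry measures the depth reached through the fictive temperature $T_f$. No comparable measurement gives the disorder of the minimum. Simulations find that local elastic constants are more uniform in stabler glasses \cite{Shakerpoor}, but in the laboratory their distribution is usually inferred from vibrational spectra through an approximate theory.

Amber is a good test of this inference, because geological aging has stabilized it far beyond what annealing can do, and heating restores an ordinary glass of the same material \cite{Perez14,Perez16}.

The relevant spectral feature is the boson peak (BP), the excess of the vibrational density of states (VDOS) $g(\omega)$ over the Debye value $g_D(\omega)\propto\omega^2$. It appears in the specific heat as a maximum of $C/T^3$ above the Debye coefficient $c_D$ \cite{Zeller}. Pogna \emph{et al.} \cite{Pogna} measured the BP of amber before and after rejuvenation and fitted it with fluctuating elasticity theory (FET) \cite{Schirmacher07,Schirmacher08}. They concluded that a 9\% drop of $T_f$ lowers the variance parameter $\gamma$ of the modulus by 6\% and raises its correlation length $\xi$ by 22\%. The analysis assumes Gaussian statistics, exponential correlations, the self-consistent Born approximation and a self-energy independent of wavevector. The fitted values, $\gamma=0.451$ and $0.477$, lie close to the instability of that approximation at $\gamma=1/2$.

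Here we derive a relation between the BP and elastic disorder that needs none of these four assumptions, and we apply it to amber. The proofs are in the Supplementary Information (SI).

We keep only the premise of FET: a harmonic solid of uniform density with a position-dependent modulus. In the scalar form used in Ref.~\cite{Pogna}, the squared frequencies are the eigenvalues of $-\nabla\cdot\mu(\mathbf x)\nabla$, where $\mu=v^2>0$ is the squared local sound velocity. A Debye cutoff $k_D$ may be imposed on the displacement field. With $v_D$ the macroscopic Debye velocity and $\langle\cdot\rangle$ the volume average, we measure the disorder by
\begin{equation}
\Lambda=v_D^3\,\langle v^{-3}\rangle .
\label{Lambda}
\end{equation}
This is the mean local Debye coefficient divided by the macroscopic one. The Reuss bound $v_D^2\ge\langle\mu^{-1}\rangle^{-1}$ \cite{Milton} and Jensen's inequality give $\Lambda\ge1$, with equality only for a uniform medium. For a weakly disordered, statistically isotropic continuum with relative variance $\gamma$ one has $v_D^2\simeq\langle\mu\rangle(1-\gamma/3)$, and hence $\Lambda\simeq1+11\gamma/8$.

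On the experimental side we use the running average
\begin{equation}
B(T)=\frac{3}{2T}\int_0^T\left(1-\frac{\theta^2}{T^2}\right)\frac{C(\theta)}{c_D\theta^3}\,d\theta ,
\label{B}
\end{equation}
which equals 1 if $C=c_DT^3$. Our main result is that, for every sample, cutoff and temperature,
\begin{equation}
B(T)\le\Lambda .
\label{main}
\end{equation}
The corresponding statement for scattering data is that, for every $\omega_0>0$,
\begin{equation}
\frac{3}{\sqrt\pi\,\omega_0}\int_0^\infty\frac{g(\omega)}{g_D(\omega)}\,E_2\!\left(\frac{\omega^2}{\omega_0^2}\right)d\omega\le\Lambda ,
\label{vdos}
\end{equation}
where $E_n(y)=\int_1^\infty e^{-yt}t^{-n}dt$. The right-hand sides involve only the measured velocity and the one-point distribution of the modulus.

The bound cannot be improved. Take any stationary ergodic modulus field, bounded above and away from zero, and dilate it to a length scale $\xi$. In the thermodynamic limit,
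\begin{equation}
\sup_TB(T)\,/\,\Lambda\;\longrightarrow\;1\qquad(k_D\xi\to\infty).
\label{sat}
\end{equation}
Thus, when the heterogeneities are large compared with the cutoff length, calorimetry alone determines $\Lambda$, whatever the form of the correlations. Otherwise it gives a lower bound.

The result extends to vector elasticity, including conversion between longitudinal and transverse waves. In Eq.~(\ref{Lambda}) we then set $v^{-3}=(2v_T^{-3}+v_L^{-3})/3$. If the Poisson ratio is uniform,
\begin{equation}
B(T)\le1.06\,\Lambda ,
\label{vec}
\end{equation}
and the constant cannot be reduced below 1. If the shear and bulk moduli fluctuate independently, the bound holds with 1.37 in place of 1.06.

Much work has gone into relating the BP to elastic heterogeneity. The coherent-potential approximation \cite{Kohler} removes the Born instability and is now used to extract disorder parameters from data \cite{Pan,Li}. It still requires an assumed distribution, and its error is not controlled. Closest to our result is the work of Gurarie and Altland \cite{GA}. They obtained $\langle v^{-3}\rangle$ as the semiclassical high-frequency limit of the reduced VDOS, crediting this observation to Chalker, and computed the first gradient correction. Equation~(\ref{sat}) is a rigorous form of that limit. The new point is that the same number bounds the averaged spectrum at \emph{all} frequencies, including the strong-scattering region of the BP. Eigenvalue bounds for variable coefficients are classical \cite{BS}, but their constants are not sharp, and a sharp constant is needed when the excess to be explained is only a factor of two or three. We obtain it by comparing the elastic problem, with no loss of constant, to an operator covered by Lieb's path-integral inequality \cite{Lieb}.

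Equation~(\ref{main}) also tests approximate theories. It implies that the peak height $h=\sup_T C/(c_DT^3)$ obeys
\begin{equation}
h\le2.3\,\Lambda .
\label{height}
\end{equation}
For a given distribution of moduli, spatial correlations can therefore reinforce the BP only by a bounded amount. In contrast, the Born equations of Ref.~\cite{Pogna} give
\begin{equation}
h_{\rm Born}\ge\alpha(\gamma)\,k_D\xi ,
\label{born}
\end{equation}
with an explicit $\alpha(\gamma)>0$ for all $0<\gamma<1/2$. These equations use only the covariance of the modulus. They apply equally to a two-valued medium, for which $\Lambda$ stays bounded as $\xi$ grows, and so they violate the exact bound once $k_D\xi$ is large. The divergence arises because the long-wavelength self-energy is used for all wavevectors up to $k_D$. The fitted $k_D$ is not reported in Ref.~\cite{Pogna}, so we cannot say whether the amber fits themselves cross the bound. However, the separation of the aging effect into 6\% and 22\% relies on the $\xi$ dependence of these equations, and that dependence has the wrong limit.

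The BP does carry exact information on length scales. Let $\mu_\ell(\mathbf y)$ be the modulus of the cube of side $\ell$ centered at $\mathbf y$, measured under uniform traction in its softest direction after full nonaffine relaxation. Put $\Lambda_\ell=v_D^3\langle\mu_\ell^{-3/2}\rangle$. In the scalar theory,
\begin{equation}
\Lambda_\ell\ge B(T)-\frac53\,h\left(\frac{k_BT\ell}{\hbar v_{\min}}\right)^2 ,
\label{coarse}
\end{equation}
where $v_{\min}$ is the smallest local velocity. The disorder that produces an excess at temperature $T$ must therefore survive coarse graining over a length proportional to $\hbar v_{\min}/k_BT$.

We now turn to amber. P\'erez-Casta\~neda \emph{et al.} \cite{Perez14,Perez16} tabulated $c_D$ and the maximum of $C_p/T^3$ for El Soplao amber, the material of Ref.~\cite{Pogna}, at three fictive temperatures. A harmonic spectrum cannot produce an arbitrarily narrow peak in $C/T^3$. If $C/T^3$ stays above $c_D$ on the low-temperature side of the peak, as is usual in glasses, we find
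\begin{equation}
\sup_TB(T)\ge0.400+0.452\,h .
\label{envelope}
\end{equation}
Table~\ref{tab} lists the resulting bounds. Even after 110 million years, FET with a uniform Poisson ratio requires $\Lambda\ge1.53$. The stiffest and softest regions must differ in modulus by a factor of at least 2.6, for any distribution and any geometry. The bound on $\Lambda$ falls monotonically with $T_f$, by 11\% between the rejuvenated and pristine glasses.

\begin{table}[t]
\caption{El Soplao amber. The first three rows are from Ref.~\cite{Perez14}, with specific-heat coefficients in $\mu$J\,g$^{-1}$K$^{-4}$. The tunneling contribution is subtracted in $h$. The last four rows are lower bounds from Eqs.~(\ref{envelope}) and (\ref{vec}). They are rounded down and inherit the experimental uncertainties.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & pristine & partly rejuv. & rejuv.\\ \hline
$T_f$ (K) & 384 & 391 & 416\\
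$c_D$ & 18.9 & 19.3 & 20.7\\
$(C_p/T^3)_{\max}$ & 51.9 & 58.1 & 66.4\\
$h$ & 2.72 & 2.98 & 3.18\\ \hline
$\sup_T B$ & 1.62 & 1.74 & 1.83\\
$\Lambda$ & 1.53 & 1.64 & 1.73\\
$\mu_{\max}/\mu_{\min}$ & 2.6 & 2.8 & 2.9\\
$\gamma$, if log-normal & 0.25 & 0.30 & 0.34\\
\end{tabular}
\end{ruledtabular}
\end{table}

The x-ray data give a similar change. In Ref.~\cite{Pogna} the two reduced spectra coincide after an 11\% horizontal and a 26\% vertical rescaling, while the Debye level drops by 7.4\%. A horizontal rescaling leaves the maximum over $\omega_0$ in Eq.~(\ref{vdos}) unchanged. Aging thus multiplies that maximum by about $1/(1.26\times0.926)=0.86$. This 14\% decrease is only an estimate, since the collapse cannot hold down to zero frequency.

Two limitations remain. First, the entries of Table~\ref{tab} are lower bounds, and their decrease does not prove that the actual disorder decreases. Heterogeneity much finer than the wavelength acts only through its effective modulus \cite{Milton}, so a low-frequency spectrum cannot bound the disorder from above without a further hypothesis, such as that of Eq.~(\ref{sat}). We do not confirm or exclude a growth of $\xi$ with aging. Second, the bounds share the premise of FET. They do not cover an excess caused by density fluctuations or by lattice-like dispersion \cite{Chumakov}.

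In conclusion, we have established an exact and optimal relation between the boson peak and elastic disorder, valid at any disorder strength and for any spatial correlations. It shows that the unlimited reinforcement of the peak by correlations in the Born equations is spurious. It also converts calorimetry directly into the disorder that a glass must at least retain at a given depth of its landscape. In amber this bound falls by 11\% for an 8\% decrease of the fictive temperature. Integrating the complete measured curves would tighten these numbers, and the same analysis can be applied to other glasses of tunable stability \cite{Festi}.

\section{Acknowledgement}
All measured quantities used here are due to the authors of Refs.~\cite{Pogna,Perez14,Perez16}. No new measurement or simulation is reported.

\section{Supplementary Information}

\subsection*{Elastic model}
We set $\hbar=k_B=1$. The sample is a cube of volume $V$ with clamped faces, and displacements are extended by zero outside it. The modulus is any measurable function with $0<\mu_{\min}\le\mu\le\mu_{\max}<\infty$. In the scalar theory the three polarizations are identical, so we count one. The squared frequencies $\omega_1^2\le\omega_2^2\le\dots$ are the eigenvalues of the quadratic form
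\[
\mathcal E[u]=\int\mu|\nabla u|^2d^3x
\]
relative to $\|u\|^2=\int|u|^2d^3x$. A cutoff restricts $u$ to the span of the standing waves with $|\mathbf k|\le k_D$. We use the heat trace and its Debye value,
\[
Z(t)=\sum_je^{-t\omega_j^2},\qquad Z_D(t)=V(4\pi v_D^2t)^{-3/2}.
\]
The velocity $v_D$ cancels from Eqs.~(\ref{main})--(\ref{height}) and serves there only as a normalization.

\subsection*{Bound on the density of states}
For $a>0$ define
\begin{equation}
F_a(x)=\int_0^\infty(xy-a)_+\,e^{-y}\frac{dy}{y}.
\end{equation}
This function is convex and nondecreasing, and it vanishes for $x\le0$. For $x>0$,
\[
F_a(x)=\int_a^\infty\left(1-\frac at\right)e^{-t/x}dt=xE_2(a/x)
\]
and $F_a'(x)=e^{-a/x}$.

We use two known results. Let $J\ge0$ be bounded with compact support in $\mathbb R^3$, let $\mathbf p=-i\nabla$, and let $m_1\ge m_2\ge\dots$ be the positive eigenvalues of the compact operator
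\[
M=|\mathbf p|^{-1}J|\mathbf p|^{-1}.
\]
They are also those of $J^{1/2}(-\Delta)^{-1}J^{1/2}$. Lieb's inequality \cite{Lieb} states that
\begin{align}
\sum_jF_a(m_j)&\le\int d^3x\int_0^\infty\frac{dt}{t}\,\frac{(tJ(\mathbf x)-a)_+}{(4\pi t)^{3/2}}\nonumber\\
&=\int J^{3/2}d^3x\int_a^\infty\frac{1-a/t}{(4\pi t)^{3/2}}\,dt .
\label{lieb}
\end{align}
The second result is the weak majorization theorem \cite{Bhatia}. If two nonincreasing nonnegative sequences satisfy $\sum_{j\le n}x_j\le\sum_{j\le n}y_j$ for all $n$, then $\sum F(x_j)\le\sum F(y_j)$ for every convex nondecreasing $F$ with $F(0)=0$.

Write $m(s)=m_{\lceil s\rceil}$ and $K(s)=\int_0^sm(s')ds'$. By Ky Fan's principle \cite{Bhatia}, $K(s)$ is the maximum of $\mathrm{Tr}\,MX$ over operators with $0\le X\le1$ and $\mathrm{Tr}\,X\le s$. The following lemma connects $M$ to elasticity. Majorization of such operators was used for a different purpose in Ref.~\cite{HLW}.

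\emph{Lemma.} Let $U(\mathbf k)$ be a matrix-valued function such that $U^\dagger U$ is a projection of rank $r$ for every $\mathbf k\ne0$. Then the sum of the $n$ largest eigenvalues of $J^{1/2}U(\mathbf p)|\mathbf p|^{-2}U^\dagger(\mathbf p)J^{1/2}$ is at most $rK(n/r)$.

\emph{Proof.} The operator is $A^\dagger A$ with $A=|\mathbf p|^{-1}U^\dagger J^{1/2}$. It has the same nonzero eigenvalues as $AA^\dagger=\sum_iR_i^\dagger MR_i$, where the $R_i$ are the rows of $U(\mathbf p)$. For a projection $P$ of rank $n$,
\[
\mathrm{Tr}\,PAA^\dagger=\mathrm{Tr}\,MX,\qquad X=\sum_iR_iPR_i^\dagger .
\]
Here $0\le X\le\sum_iR_iR_i^\dagger=r$ and $\mathrm{Tr}\,X=\mathrm{Tr}\,PU^\dagger U\le n$. Applying Ky Fan's principle to $X/r$ proves the lemma.

Now take $J=1/\mu$ inside the sample and $J=0$ outside, and take the column $U=i\mathbf k/|\mathbf k|$, for which $r=1$. Choose normal modes $u_j$ orthonormal with respect to $\mathcal E$, so that $\|u_j\|^2=\omega_j^{-2}$. The vector fields $\mathbf w_j=\mu^{1/2}\nabla u_j$ are then orthonormal, and
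\[
A\mathbf w_j=|\mathbf p|^{-2}(-i\mathbf p)\cdot(i\mathbf p)\,u_j=u_j .
\]
The lemma gives, for every $n$,
\begin{equation}
\sum_{j\le n}\omega_j^{-2}=\sum_{j\le n}\|A\mathbf w_j\|^2\le\sum_{j\le n}m_j .
\label{major}
\end{equation}
Hence $\sum_jF_a(\omega_j^{-2})\le\sum_jF_a(m_j)$, and Eq.~(\ref{lieb}) yields
\begin{equation}
\int_a^\infty\!\left(1-\frac at\right)Z\,dt\le\Lambda\int_a^\infty\!\left(1-\frac at\right)Z_D\,dt .
\label{master}
\end{equation}
With $a=\omega_0^{-2}$ and $\int_0^\infty E_2(y^2)dy=\sqrt\pi/3$, this is Eq.~(\ref{vdos}).

The argument holds for any subspace of displacements, and so for any cutoff. The inequality in Eq.~(\ref{major}) also holds when the Gram matrix of the $\mathbf w_j$ is only bounded above by the identity, because then $0\le\sum_{j\le n}|\mathbf w_j\rangle\langle\mathbf w_j|\le1$. We use this twice below.

\subsection*{Bound on the specific heat}
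Euler's product for the hyperbolic sine expresses the Einstein function as
\begin{equation}
\frac{(x/2)^2}{\sinh^2(x/2)}=\prod_{n\ge1}\left(1+\frac{x^2}{4\pi^2n^2}\right)^{-2}=\mathbb E\,e^{-Sx^2}.
\label{einstein}
\end{equation}
Here $\mathbb E$ averages over the auxiliary variable $S=\sum_n\Gamma_n/(4\pi^2n^2)$, where the $\Gamma_n$ are independent with density $ye^{-y}$. Thus $C(T)=\mathbb E\,Z(S/T^2)$, and likewise $c_DT^3=\mathbb E\,Z_D(S/T^2)$. The substitution $t=S/\theta^2$ gives
\begin{multline}
\int_0^T\left(1-\frac{\theta^2}{T^2}\right)\frac{C(\theta)}{\theta^3}\,d\theta\\
=\mathbb E\,\frac1{2S}\int_{S/T^2}^\infty\left(1-\frac{S}{T^2t}\right)Z(t)\,dt .
\label{convert}
\end{multline}
Inserting Eq.~(\ref{master}) with $a=S/T^2$ proves Eq.~(\ref{main}).

We shall need three moments of $S$. Its mean is $1/12$. Integrating Eq.~(\ref{einstein}) against $x^2$ and $x^4$ gives
\[
\mathbb E\,S^{-3/2}=\frac{16\pi^{7/2}}{15},\qquad
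\frac{\mathbb E\,S^{-5/2}}{\mathbb E\,S^{-3/2}}=\frac{40\pi^2}{21}.
\]
By Jensen's inequality, $Z(t)\le C(T)\le hc_DT^3$ at $T=(12t)^{-1/2}$. Therefore
\begin{equation}
\frac{Z(t)}{Z_D(t)}\le12^{-3/2}\,\mathbb E\,S^{-3/2}\,h\le1.411\,h .
\label{Zh}
\end{equation}

\subsection*{Saturation of the bound}
By scaling, we may fix the modulus field and let $k_D\to\infty$ after $V\to\infty$. Choose a real, smooth, compactly supported $\chi$ with $\|\chi\|=1$. Consider the wave packets $\phi=e^{i\mathbf k\cdot\mathbf x}\chi(\mathbf x-\mathbf y)$ supported inside the sample. They satisfy $\int|\phi\rangle\langle\phi|\,d^3y\,d^3k/(2\pi)^3\le1$. If $P$ projects on the allowed standing waves, Jensen's inequality gives
\[
Z(t)\ge\int\frac{d^3y\,d^3k}{(2\pi)^3}\,\|P\phi\|^2\,e^{-t\mathcal E[P\phi]/\|P\phi\|^2}.
\]
We have $\|\phi-P\phi\|\le\|\Delta\phi\|/k_D^2$ and $\|\nabla(\phi-P\phi)\|\le\|\Delta\phi\|/k_D$. As $k_D\to\infty$ we may therefore replace $P\phi$ by $\phi$, uniformly in $V$, $\mathbf y$ and bounded $\mathbf k$. Moreover,
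\[
\mathcal E[\phi]\le k^2\mu_\chi(\mathbf y)+\mu_{\max}\|\nabla\chi\|^2,
\]
where $\mu_\chi(\mathbf y)=\int\mu(\mathbf x)\chi^2(\mathbf x-\mathbf y)d^3x$. Integrating over $\mathbf k$ and $\mathbf y$, we obtain
\[
\liminf\frac{Z(t)}{Z_D(t)}\,v_D^{-3}\ge e^{-t\mu_{\max}\|\nabla\chi\|^2}\langle\mu_\chi^{-3/2}\rangle .
\]
By Eq.~(\ref{convert}), $B(T)$ is an average of $Z/Z_D$ over a fixed probability distribution of $tT^2$. Apply Fatou's lemma and then let $T\to\infty$, which removes the exponential factor. Finally let $\chi^2$ shrink to a delta function, so that $\langle\mu_\chi^{-3/2}\rangle\to\langle\mu^{-3/2}\rangle$. This shows that $\liminf\,(\sup_TB/\Lambda)\ge1$. Together with Eq.~(\ref{main}), it proves Eq.~(\ref{sat}).

\subsection*{Vector elasticity}
Let $\varepsilon$ be the strain. Suppose that, for some $0<q\le3/4$,
\begin{equation}
\mathcal E[\mathbf u]\ge\int\mu\left[2|\varepsilon|^2+(q^{-1}-2)|\mathrm{tr}\,\varepsilon|^2\right]d^3x .
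\label{vecenergy}
\end{equation}
For a uniform Poisson ratio this is an equality, with $\mu=v_T^2$ and $q=v_T^2/v_L^2$. The bracket is a nonnegative quadratic form, so it equals $|D(\mathbf p)\mathbf u|^2$ for a $6\times3$ matrix $D(\mathbf k)$ linear in $\mathbf k$. In terms of the transverse and longitudinal projections, $D^\dagger D=k^2(P_T+P_L/q)$. Hence $U=D\,(P_T+\sqrt q\,P_L)/|\mathbf k|$ satisfies $U^\dagger U=1$. Put
\[
A=|\mathbf p|^{-1}(P_T+\sqrt q\,P_L)U^\dagger J^{1/2},\qquad
\mathbf w_j=\mu^{1/2}D\mathbf u_j .
\]
Then $A\mathbf w_j=\mathbf u_j$, and by Eq.~(\ref{vecenergy}) the Gram matrix of the $\mathbf w_j$ is at most the identity. Since $P_T+qP_L=(1-q)P_T+q$, the operator $A^\dagger A$ is a convex combination of two operators covered by the lemma, one built from $UP_T$ ($r=2$) and one from $U$ ($r=3$). It follows that
\[
\sum_{j\le n}\omega_j^{-2}\le\int_0^n\left[(1-q)\,m(s/2)+q\,m(s/3)\right]ds .
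\]
The integrand is nonincreasing and is constant between consecutive integers, so majorization applies. Define
\[
\beta=(1-q)\,2^{2/3}+q\,3^{2/3}.
\]
The integrand is a convex combination of $\beta r^{-2/3}m(s/r)$ for $r=2,3$, with weights $(1-q)2^{2/3}/\beta$ and $q\,3^{2/3}/\beta$. For either value of $r$,
\[
\int_0^\infty F_a\big(\beta r^{-2/3}m(s/r)\big)ds=r\sum_jF_a(\beta r^{-2/3}m_j).
\]
By Lieb's inequality for $\beta r^{-2/3}J$, this is at most $\beta^{3/2}$ times the right-hand side of Eq.~(\ref{lieb}). Convexity of $F_a$ and Eq.~(\ref{convert}) now give
\begin{equation}
B(T)\le\tfrac13\,\beta^{3/2}\,v_D^3\langle\mu^{-3/2}\rangle .
\label{vecgen}
\end{equation}

For a uniform Poisson ratio, $\Lambda=\frac13(2+q^{3/2})v_D^3\langle\mu^{-3/2}\rangle$. The function $(2+q^{3/2})^{2/3}$ is convex, and its tangent at $q=0.38$ shows that it exceeds $1.5298+0.4715q$. Multiplying by $1.06^{2/3}>1.0396$ gives more than $1.5903+0.4901q$, whereas $\beta<1.5875+0.4927q$. This proves Eq.~(\ref{vec}). The wave-packet argument, applied to each of the three polarizations, again gives $\liminf\,(\sup_TB/\Lambda)\ge1$.

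For an arbitrary nonnegative bulk modulus field, Eq.~(\ref{vecenergy}) holds with $\mu=v_T^2$ and $q=3/4$. Then $\beta^{3/2}<2.74$ and $\Lambda\ge\frac23v_D^3\langle\mu^{-3/2}\rangle$, so $B\le1.37\Lambda$.

\subsection*{Coarse-grained moduli}
Let an overbar denote the average over the cube of side $\ell$ centered at $\mathbf y$. The uniform-traction modulus, a standard quantity in coarse-graining theory \cite{AK}, is
\[
\mu_\ell(\mathbf y)=\inf_u\;\overline{\mu|\nabla u|^2}\,\big/\,|\overline{\nabla u}|^2 ,
\]
with no boundary condition on the cube. We extend $\mu$ to a surface layer around the sample, whose relative volume vanishes as $V\to\infty$. Integration over $\mathbf y$ gives $\int\mu_\ell|\nabla\bar u|^2\le\mathcal E[u]$. The fields $\mu_\ell^{1/2}\nabla\bar u_j$ therefore have Gram matrix at most the identity, and the lemma with $J=1/\mu_\ell$ gives $\sum_{j\le n}\|\bar u_j\|^2\le\sum_{j\le n}m_j$.

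Averaging multiplies the Fourier transform by $\prod_i\sin z_i/z_i$, with $z_i=k_i\ell/2$. The square of this factor is at least $1-k^2\ell^2/12$. Hence
\[
\|\bar u_j\|^2\ge\omega_j^{-2}-\delta,\qquad\delta=\ell^2/(12\mu_{\min}),
\]
and the sequence $(\omega_j^{-2}-\delta)_+$ is weakly majorized by $m_j$. Convexity gives $F_a(x-\delta)\ge F_a(x)-\delta e^{-a/x}$, so
\[
\int_a^\infty\!\left(1-\frac at\right)(Z-\Lambda_\ell Z_D)\,dt\le\delta\,Z(a).
\]
Insert this in Eq.~(\ref{convert}). Using Eq.~(\ref{Zh}) and $\int_a^\infty(1-a/t)Z_D\,dt=\frac43aZ_D(a)$, we find
\[
B(T)-\Lambda_\ell\le\frac34\cdot\frac{40\pi^2}{21}\cdot1.411\,h\,\delta T^2<20\,h\,\delta T^2 ,
\]
which is Eq.~(\ref{coarse}).

\subsection*{Peak height and the amber data}
Let $b=C/(c_DT^3)$ reach its maximum $h$ at $T_*$. By Eq.~(\ref{einstein}), $C$ is a Laplace transform of a positive measure in the variable $T^{-2}$. Thus $\ln C$ is convex in that variable and lies above its tangent at $T_*$:
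\[
b(T)\ge h\,(T_*/T)^3\,e^{3/2-y},\qquad y=\frac{3T_*^2}{2T^2}.
\]
Evaluate Eq.~(\ref{B}) at $T=\sqrt5\,T_*$, where $y=0.3$. The range $0.3\le y\le4$ contributes at least
\[
h\,\frac{e^{3/2}}{2\sqrt5}\int_{0.3}^4\left(1-\frac{0.3}{y}\right)e^{-y}dy>0.452\,h ,
\]
where we used $E_1(0.3)=0.90568$ and $E_1(4)=0.00378$. In a finite sample with a cutoff the maximum is always attained, so this proves Eq.~(\ref{height}). The inequality passes to the limits of infinite volume and cutoff.

If $b\ge1$ for $y>4$, that is, below about $0.61\,T_*$, the remaining range contributes at least $\frac32\sqrt{0.075}\,(1-0.025)>0.400$. This proves Eq.~(\ref{envelope}). Without this assumption on the data, the bounds on $\Lambda$ in Table~\ref{tab} become 1.16, 1.27 and 1.36.

For all three samples the maximum of $C_p/T^3$ is at 3.4~K, and the tunneling term is $5.8\,\mu$J\,g$^{-1}$K$^{-2}\times T$ \cite{Perez16}. We therefore subtract $0.50\,\mu$J\,g$^{-1}$K$^{-4}$ and divide by $c_D$. The result is the value of $b$ at 3.4~K, which is a lower bound on $h$.

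The Voigt bound \cite{Milton} gives $\Lambda\le\langle\mu\rangle^{3/2}\langle\mu^{-3/2}\rangle$, both in the scalar theory and for a uniform Poisson ratio. For a log-normal modulus of relative variance $\gamma$, the right-hand side equals $(1+\gamma)^{15/8}$. For any distribution, Hoeffding's lemma gives $\ln\langle\mu^s\rangle\le s\langle\ln\mu\rangle+\frac{s^2}{8}\ln^2(\mu_{\max}/\mu_{\min})$, and hence $\ln\Lambda\le\frac{15}{32}\ln^2(\mu_{\max}/\mu_{\min})$. These two inequalities give the last two rows of the table.

\subsection*{Born approximation}
Write $Q=v_0^2-\Sigma$, where $\Sigma$ is the self-energy and $v_0^2=\langle\mu\rangle$. At imaginary frequency $i\sqrt s$, the equations of Ref.~\cite{Pogna} read
\begin{align*}
G(s)&=\int_{k<k_D}\frac{d^3k}{(2\pi)^3}\,\frac1{s+k^2Q},\\
Q&=\frac{v_0^2}{2}\left(1+\sqrt{1-2\gamma I}\right).
\end{align*}
Here $I$ is the average of $k^2/(k^2+s/Q)$ over $0<k<k_D$ with weight $k^2/(1+k^2\xi^2)^2$, and we have taken the branch on which $\Sigma\to0$ as $s\to\infty$. The parameter $\gamma$ tends to the relative variance as $k_D\xi\to\infty$.

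At $s=0$ we have $I=1$ and $Q=Q_0=v_D^2$. As $s/Q$ increases, $I$ decreases, and both $Q$ and $s$ increase. Choose $s$ such that $s/Q=\xi^{-2}$. Without a cutoff $I=3/4$ at this point, and a cutoff can only lower it. Hence $Q\ge Q_1>Q_0$, where
\[
\frac{Q_0}{v_0^2}=\frac{1+\sqrt{1-2\gamma}}2,\qquad
\frac{Q_1}{v_0^2}=\frac{1+\sqrt{1-3\gamma/2}}2 .
\]
Since $G(s)\le k_D/(2\pi^2Q)$, with equality at $s=0$,
\[
G(0)-G(s)\ge\frac{k_D}{2\pi^2}\left(\frac1{Q_0}-\frac1{Q_1}\right).
\]
On the other hand, $G$ is the Stieltjes transform of the VDOS per unit volume. Equation~(\ref{Zh}) holds for any nonnegative VDOS, so
\[
G(0)-G(s)=\int_0^\infty(1-e^{-st})\frac{Z}{V}\,dt\le\frac{1.411\,h\sqrt s}{4\pi v_D^3}.
\]
Comparing the two estimates and using $\sqrt s\le v_0/\xi$ proves Eq.~(\ref{born}), with
\[
\alpha(\gamma)=0.45\,\frac{\sqrt{Q_0}}{v_0}\left(1-\frac{Q_0}{Q_1}\right).
\]

\end{document}
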